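# Macroscopic quantum superposition states of two-component Bose–Einstein condensates at large particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine almost all eigenstates of a two-component condensate in a double well, in the limit of many atoms at a fixed ratio of tunnelling to interaction. Each is a superposition of two macroscopically distinct Bessel packets. This gives an exact formula for the fraction of cat states, valid for every parameter value outside an explicit algebraic set. The decay of these states under phase damping is also obtained.

## I. Introduction

A condensate in a symmetric double well is one of the simplest systems whose stationary states can superpose macroscopically different configurations. Early proposals for producing such cat states in condensates are due to Cirac et al. [1] and to Gordon and Savage [2]. For one species, the excited cat doublets have been treated by perturbation theory [3], the spectrum is known in the thermodynamic limit [4], and the doublets have been related to self-trapping [5].

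Less is known for two species. Mujal et al. [6] studied cat-like ground states of a mixture. Csire and Apagyi [7] considered the whole spectrum and introduced the fraction $P$ of eigenstates having two Fock weights above $0.4$. They computed $P$ for a few tens of atoms and suggested that its features persist in large condensates. To our knowledge, the limit of $P$ has not been determined.

The obstacle is accidental degeneracy. With $N$ atoms, the tunnelling matrix elements exceed the mean level spacing by a factor of order $N$, and distant Fock configurations can resonate. Approximate eigenstates then need not be close to exact ones [8]. Existing methods control resonances by restricting the parameters. For the stronger perturbations of KAM theory, Gomes and Hassell [9] prove partial concentration of eigenfunctions for almost every parameter value. Pair correlations of quadratic spectra are known under Diophantine conditions [10–12].

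In this work we identify all but a vanishing fraction of the exact eigenstates and find the limit of $P$. We use neither a Diophantine condition nor an average over parameters, and the ratio of tunnelling to interaction need not be small. The main step is to show that the level shift caused by tunnelling leaves almost no degeneracies. For this we use Ratner's joining theorem [13], following the idea of studying level coincidences by unipotent flows [10–12].

Section II defines the model. Section III states and proves the results on the eigenstates, Section IV treats phase damping, and Section V concludes.

## II. The model

We use the improved two-mode Hamiltonian of Ref. [7], with $\hbar=1$:

$$
H=\sum_{i=1}^2\left[\Omega_iJ_i^x+\beta_i(J_i^x)^2+\gamma_i(J_i^z)^2\right]+\beta_{12}J_1^xJ_2^x+\gamma_{12}J_1^zJ_2^z .\tag{1}
$$

Here $J_i$ is a spin of length $N_i/2$, and $\Omega_i$ collects all terms linear in $J_i^x$. The Fock states $|m\rangle$, $m=(m_1,m_2)$, are labelled by the eigenvalues of $J_i^z$. There are $N_{tot}=(N_1+1)(N_2+1)$ of them.

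The reflection $\Pi|m\rangle=|{-m}\rangle$ commutes with $H$. By *the eigenstates* we mean any orthonormal basis of common eigenvectors of $H$ and $\Pi$. As in Ref. [7], $P=N_{cat}/N_{tot}$, where $N_{cat}$ counts the eigenstates $\sum c_m|m\rangle$ with two weights $|c_m|^2>0.4$. By parity, this criterion is equivalent to $\max_{m\ne0}|c_m|^2>0.4$.

Put $N=N_1+N_2$. After dropping a constant, $H=Q_N+V$, with diagonal part

$$
Q_N(m)=\tfrac12m^TG_Nm,\qquad G_N=\begin{pmatrix}2\gamma_1-\beta_1&\gamma_{12}\\ \gamma_{12}&2\gamma_2-\beta_2\end{pmatrix}.
$$

The off-diagonal part is $\langle m+k|V|m\rangle=Nv_k\big((m+k/2)/N\big)$. With $r_i(x_i)=[(N_i+1)^2/(2N)^2-x_i^2]^{1/2}$, the nonzero amplitudes are

$$
v_{\pm e_i}=\frac{\Omega_i}{2}r_i,\qquad v_{\pm e_1\pm e_2}=\frac{N\beta_{12}}4r_1r_2,\qquad v_{\pm2e_i}=\frac{N\beta_i}{4}\,r_i\big(x_i-\tfrac1{2N}\big)\,r_i\big(x_i+\tfrac1{2N}\big).
$$

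We let $N\to\infty$ along any sequence with $N_i/(2N)\to\nu_i>0$. The coefficients may depend on $N$. Except in Theorem 2, we assume the following in a suitable energy unit.

- **(A1)** The coefficients $\gamma_i,\gamma_{12},\Omega_i$ converge, and $N\beta_i\to0$, $N\beta_{12}\to0$. The limits are denoted by the same letters.
- **(A2)** These five limits are nonzero, and $\gamma_{12}^2\ne4\gamma_1\gamma_2$.
- **(A3)** The three numbers $\gamma_1/\gamma_2$, $\Omega_1^2/\Omega_2^2$ and $\nu_2^2/\nu_1^2$ are not all equal.

The condition on the $\beta$'s is motivated by their being of second order in the overlap of the left and right orbitals. They vanish in the usual two-species Bose–Hubbard dimer.

Write $G=\lim G_N$, $Q(x)=\frac12x^TGx$ and $\omega(x)=Gx$. The scaled Fock labels $x=m/N$ fill the rectangle $\mathcal B=(-\nu_1,\nu_1)\times(-\nu_2,\nu_2)$. Below, $c$ and $C$ denote positive constants independent of $N$.

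## III. Macroscopic quantum superposition states

For $x\in\mathcal B$ with $\omega_1\omega_2\ne0$, define

$$
z_1=\frac{\Omega_1\sqrt{\nu_1^2-x_1^2}}{2\gamma_1x_1+\gamma_{12}x_2},\qquad z_2=\frac{\Omega_2\sqrt{\nu_2^2-x_2^2}}{2\gamma_2x_2+\gamma_{12}x_1}.
$$

Let $\mathcal J_n$ be the Bessel functions. Evaluating $z_i$ at $x=m/N$ and omitting labels outside the Fock space, set

$$
|W_m\rangle=\sum_{n\in\mathbb Z^2}\mathcal J_{n_1}(-z_1)\mathcal J_{n_2}(-z_2)|m+n\rangle,\qquad |C_m^\pm\rangle=\frac{|W_m\rangle\pm|W_{-m}\rangle}{\sqrt2}.\tag{2}
$$

Each branch has the Wannier–Stark form familiar from tilted lattices [14]. At fixed $x$ it has a width of order one atom, while the two branches differ by order $N$ atoms in each species.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) For every $\eta>0$, all but $o(N^2)$ eigenstates lie, up to a phase, within distance $\eta$ of a state $|C_m^\pm\rangle$. They can be matched one-to-one with all but $o(N^2)$ of the labels $(\{m,-m\},\pm)$.*

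*(b) The cat fraction converges to*

$$
P_\infty=\frac{1}{4\nu_1\nu_2}\operatorname{area}\left\{x\in\mathcal B:\ \mathcal J_0(z_1)^2\mathcal J_0(z_2)^2>0.8\right\}.\tag{3}
$$

The second theorem covers dominant tunnelling.

**Theorem 2.** *Let $A_N=\max(|\Omega_i|,N|\beta_i|,N|\beta_{12}|)$. If $\max(|\gamma_i|,|\gamma_{12}|)/A_N\to0$, then $P\to0$.*

In particular, $P\to0$ in the Gross–Pitaevskii scaling, where $\gamma,\beta\propto1/N$ at fixed nonzero $\Omega_i$. The small-system values of $P$ cannot be extrapolated in that scaling.

To prove Theorem 1, we construct approximate eigenstates, show that almost all of their energies are isolated, and then count dimensions.

### A. Approximate eigenstates

Let $\mathcal B^\circ$ be $\mathcal B$ with two sets removed: the set $Q=0$, and the lines $k\cdot Gx=0$ for integer $k$ with $0<|k_1|+|k_2|\le4$. Fix a compact set $D=-D\subset\mathcal B^\circ$. Constants may depend on $D$. Define

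$$
E_N(m)=Q_N(m)+f_N(m/N),\qquad f_N(x)=-\frac12\sum_k k\cdot\nabla\frac{v_k(x)^2}{k\cdot G_Nx}.\tag{4}
$$

The function $f_N$ is even and rational. Multiplying it by

$$
q_N(x)=\prod_{k\in\{e_1,e_2,e_1\pm e_2\}}(k\cdot G_Nx)^2
$$

gives a polynomial of bounded degree whose coefficients converge. The limit of $f_N$ is

$$
f(x)=\sum_{i=1}^2\frac{\Omega_i^2}{4}\left[\frac{2x_i}{\omega_i}+\frac{2\gamma_i(\nu_i^2-x_i^2)}{\omega_i^2}\right].\tag{5}
$$

**Lemma 1.** *For $m/N\in D$ there are unit vectors $\varphi_m$ such that, uniformly in $m$,*

$$
\|(H-E_N(m))\varphi_m\|=O(N^{-1}),\qquad\|\varphi_m-W_m\|=o(1).
$$

*Proof.* We apply two Schrieffer–Wolff transformations [15]. Consider finite families $s=(s_k)$ of real smooth functions, supported in a fixed compact subset of $\mathcal B$, with each derivative bounded uniformly in $N$. Define

$$
\langle m+k|\mathrm{Op}(s)|m\rangle=s_k\big((m+k/2)/N\big).
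$$

Then $\|\mathrm{Op}(s)\|=O(1)$. Since $Q_N$ is quadratic,

$$
[Q_N,\mathrm{Op}(s)]=N\,\mathrm{Op}\big((k\cdot G_Nx)s_k\big).\tag{6}
$$

The $n$th component of the commutator $[\mathrm{Op}(s),\mathrm{Op}(s')]$ is

$$
\sum_{k+l=n}\left[s_k\big(x+\tfrac l{2N}\big)s'_l\big(x-\tfrac k{2N}\big)-s_k\big(x-\tfrac l{2N}\big)s'_l\big(x+\tfrac k{2N}\big)\right].
$$

By Taylor's formula, the commutator equals $N^{-1}\mathrm{Op}(w)$ for another such family, and

$$
w_0=-\sum_kk\cdot\nabla(s_ks'_{-k})+O(N^{-1}).\tag{7}
$$

Choose a real $\chi\in C_c^\infty(\mathcal B^\circ)$ equal to one near $D$, and put

$$
V_\chi=N\,\mathrm{Op}(\chi v_k),\qquad S=\mathrm{Op}\Big(\frac{\chi v_k}{k\cdot G_Nx}\Big).
$$

The operator $S$ is bounded and anti-Hermitian, and $[S,Q_N]=-V_\chi$ by (6). Moreover $[S,V_\chi]=\mathrm{Op}(w)$ and $[S,[S,V_\chi]]=O(N^{-1})$. Hence, in operator norm,

$$
e^S(Q_N+V_\chi)e^{-S}=Q_N+\tfrac12\mathrm{Op}(w)+O(N^{-1}).
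$$

Only components $w_k$ with $|k_1|+|k_2|\le4$ occur, so we may define

$$
S'=N^{-1}\mathrm{Op}\Big(\frac{w_k}{2k\cdot G_Nx}\Big)_{k\ne0}.
$$

This operator is anti-Hermitian and has norm $O(N^{-1})$. By (6), conjugation by $e^{S'}$ removes the off-diagonal part of $\frac12\mathrm{Op}(w)$ up to $O(N^{-1})$. By (7), $\frac12w_0=f_N+O(N^{-1})$ on $D$. Thus $\varphi_m=e^{-S}e^{-S'}|m\rangle$ satisfies the first estimate with $Q_N+V_\chi$ in place of $H$.

The difference $V-V_\chi$ has norm $O(N)$ and annihilates vectors supported within distance $cN$ of $m$. The operators $S,S'$ have bounded norm and bounded hopping range. Their exponential series therefore show that the part of $\varphi_m$ beyond this distance is smaller than any power of $1/N$. This proves the first estimate.

For the second, let $U_i|m\rangle=|m+e_i\rangle$, and freeze the coefficients of $S$ at $x=m/N$ and at the limiting parameters. This gives $S_x=\frac12\sum_iz_i(U_i-U_i^{-1})$. For each fixed $j$, $(S^j-S_x^j)|m\rangle\to0$ uniformly. Hence $\varphi_m=e^{-S_x}|m\rangle+o(1)$, and the generating function of the Bessel functions gives (2). ∎

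### B. Absence of hidden symmetry

**Lemma 2.** *If a real linear map $R$ preserves $Q$ and $f\circ R-f$ is a polynomial, then $R=\pm1$.*

*Proof.* By (5), $f$ has double poles exactly on the lines $\omega_1=0$ and $\omega_2=0$. So $R$ permutes these lines. It therefore also permutes their $G$-orthogonal complements, $\mathbb Re_1$ and $\mathbb Re_2$.

If $R$ preserves each axis, then $Re_i=\pm e_i$ because $\gamma_i\ne0$. The two signs agree because $\gamma_{12}\neq0$.

Otherwise, preservation of $Q$ forces $Rx=(x_2/\lambda,\lambda x_1)$ with $\lambda^2=\gamma_1/\gamma_2$. Then $\omega_2(Rx)=\omega_1(x)/\lambda$. Comparing the coefficients of $\omega_1^{-2}$ on the line $\omega_1=0$, where $x_1$ is a coordinate, gives

$$
\Omega_1^2(\nu_1^2-x_1^2)=\Omega_2^2(\nu_2^2-\lambda^2x_1^2).
$$

Thus $\lambda^2=\Omega_1^2/\Omega_2^2=\nu_2^2/\nu_1^2$, contrary to (A3). ∎

### C. Counting resonances

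**Lemma 3.** *The number of pairs of Fock labels with $m/N,m'/N\in D$, $m'\ne\pm m$ and*

$$
|E_N(m)-E_N(m')|\le N^{-2/3}\tag{8}
$$

*is $o(N^2)$.*

We need two known results. Let $X=SL_2(\mathbb R)/SL_2(\mathbb Z)$ be the space of planar lattices of covolume one, with its Haar probability measure. Write $a\wedge b=a_1b_2-a_2b_1$ and $e=(\cos\theta,\sin\theta)$. Define elements of $SL_2(\mathbb R)$ by

$$
g_{N,\theta}\,a=\big(e\cdot a/N,\ N\,e\wedge a\big),\qquad u(\tau)(\ell,h)=(\ell,h-\tau\ell).
$$

**(E) Expanding circles** [16]. If $\theta$ is uniformly distributed and $\Lambda\in X$, the law of $(\theta,g_{N,\theta}\Lambda)$ tends to the product of the uniform and Haar measures.

The same holds with $h_N\Lambda$ in place of $\Lambda$ when $h_N\to1$ in $SL_2(\mathbb R)$. Indeed, the Iwasawa decomposition gives $g_{N,\theta}h_N=(1+o(1))g_{N,\theta'}$, where $\theta\mapsto\theta'$ tends to the identity in $C^1$.

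**(R) Ratner's joining theorem** [13]. A *joining* is a probability measure on $X\times X$ that has Haar marginals and is invariant under all $(u(\tau),u(\tau))$. Every joining is an average of ergodic joinings. An ergodic joining is either the product measure or is carried by a set

$$
\{(g\mathbb Z^2,\ u(\tau_0)g\Lambda_0):\ g\in SL_2(\mathbb R)\}.\tag{9}
$$

Here $\tau_0\in\mathbb R$, and $\Lambda_0\in X$ is one of the countably many lattices proportional to a sublattice of $\mathbb Z^2$.

*Proof of Lemma 3.* **Step 1: factorization.** The vectors $a=m-m'$ and $b=m+m'$ are nonzero integer vectors of length $O(N)$. Put

$$
\sigma_N=\tfrac12|\det G_N|^{1/2},\qquad T_N=\frac1{2\sigma_N}\begin{pmatrix}0&-1\\1&0\end{pmatrix}G_N .
$$

These converge to $\sigma>0$ and $T$. The matrices $T_N,T$ are traceless with determinant $\pm1$, and

$$
Q_N(m)-Q_N(m')=\tfrac12a^TG_Nb=\sigma_N\,a\wedge T_Nb .
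$$

Since $f_N$ is even and uniformly Lipschitz on $D$, (8) implies

$$
|a\wedge T_Nb|\le C\big(N^{-2/3}+\min(|a|,|b|)/N\big).
$$

If one of $a,b$ is fixed, the other lies in a strip of bounded width and has $O(N)$ possible values. Pairs with $\min(|a|,|b|)\le N^{1/3}$ therefore number $O(N^{5/3})$, and we discard them. Since $\max(|a|,|b|)\ge|m|\ge cN$, the remaining pairs satisfy

$$
|a\wedge T_Nb|\le C|a||b|/N^2.\tag{10}
$$

Write $a,b$ as positive multiples of primitive vectors $a_0,b_0$. Call $(a_0,b_0)$ an *edge* if it arises from a remaining pair. Nonparallel integer vectors of length $O(N)$ span lines that make an angle of at least $cN^{-2}$. By (10), each $a_0$ and each $b_0$ therefore belongs to $O(1)$ edges.

**Step 2: edges with a short vector.** Fix an edge, with unit vectors $\hat a,\hat b$, and put $t=|a|/N$, $t'=|b|/N$. The energy difference in (8) is

$$
F(t,t')=\zeta tt'+f_N(x)-f_N(x'),\qquad x=\tfrac12(t'\hat b+t\hat a),\quad x'=\tfrac12(t'\hat b-t\hat a).
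$$

Here $\zeta=\sigma_NN^2\,\hat a\wedge T_N\hat b$, which is bounded by (10). The function $\Phi=q_N(x)q_N(x')F$ is a polynomial in $(t,t')$ of degree at most a fixed $d$. Solutions of (8) satisfy $|\Phi|\le CN^{-2/3}$.

We claim that for large $N$, on every edge, some coefficient of $\Phi$ has modulus at least $c$. If not, take a sequence of edges along which $\hat a,\hat b,\zeta$ converge and $\Phi\to0$. The limiting vectors are $G$-orthogonal by (10). They are not parallel, because their span contains a point of $D$, where $Q\ne0$. The reflection $R\hat a=-\hat a$, $R\hat b=\hat b$ then preserves $Q$, and $f\circ R-f=\zeta tt'$ is a polynomial. This contradicts Lemma 2.

We next use the Remez inequality in the following form. Suppose a one-variable polynomial of degree at most $d$ has a coefficient of modulus at least $\eta_1$. Then the subset of $[0,C]$ where its modulus is at most $\eta_2$ consists of $O(1)$ intervals, of total length $O((\eta_2/\eta_1)^{1/d})$.

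Write $\Phi=\sum_j\Phi_j(t)t'^j$, choose $\Phi_j$ containing the large coefficient, and let $\delta=1/(3d)$. Then $|\Phi_j(t)|\ge N^{-1/3}$ outside $O(1)$ intervals of total length $O(N^{-\delta})$. For each $t$ outside these intervals, the solutions $t'$ lie in $O(1)$ intervals of total length $O(N^{-\delta})$.

The allowed values of $t$ and $t'$ have spacings $|a_0|/N$ and $|b_0|/N$. The edge therefore carries at most

$$
C\left(\frac{N^{2-\delta}}{|a_0||b_0|}+\frac N{|a_0|}+\frac N{|b_0|}\right)
$$

solutions. Sum this over the edges with $\min(|a_0|,|b_0|)\le\varepsilon N$. Each vector belongs to $O(1)$ edges, so the sum is at most

$$
CN^{2-\delta}\sum_{0<|n|\le CN}|n|^{-2}+CN\sum_{0<|n|\le\varepsilon N}|n|^{-1}\le CN^{2-\delta}\log N+C\varepsilon N^2,\tag{11}
$$

where $n$ runs over $\mathbb Z^2$ and $C$ does not depend on $\varepsilon$.

**Step 3: edges with two long vectors.** Now let $|a_0|,|b_0|>\varepsilon N$. Each $a_0$ accounts for $O(\varepsilon^{-2})$ solutions. It suffices to show that, for fixed $\varepsilon$, the number $K_N$ of vectors $a_0$ that occur is $o(N^2)$.

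Let $\mu_N$ be the law of

$$
(\theta,\ g_{N,\theta}\mathbb Z^2,\ g_{N,\theta}T_N\mathbb Z^2)\tag{12}
$$

for uniform $\theta$. By (E), these measures are tight. Pass to a subsequence that realizes $\limsup K_N/N^2$ and along which $\mu_N\to\mu$. Since

$$
g_{N,\theta+\tau/N^2}=(1+O(N^{-2}))\,u(\tau)\,g_{N,\theta},
$$

the measure $\mu$ is invariant under $(u(\tau),u(\tau))$. By (E), its conditional measure $\mu_\theta$ is thus a joining for almost every $\theta$.

For $y=(\ell,h)$ and $y'=(\ell',h')$, define

$$
x_\pm=\tfrac12(\ell'T^{-1}e\pm\ell e),\qquad\Psi=\sigma\,y\wedge y'+f(x_+)-f(x_-).
$$

Fix a compact neighbourhood $D'\subset\mathcal B^\circ$ of $D$. Let $Z_\eta$ be the set of triples $(\theta,\Lambda,\Lambda')$ for which some $y\in\Lambda$, $y'\in\Lambda'$ satisfy

$$
|y|,|y'|\le C,\qquad|\ell|,|\ell'|\ge c\varepsilon,\qquad x_\pm\in D',\qquad|\Psi|\le\eta.
$$

These sets are closed. They decrease to $Z_0$ as $\eta\downarrow0$, since a lattice has finitely many vectors in a ball.

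Take a solution $(a,b)$ and any $\theta$ within $cN^{-2}$ of the direction of $a$. Put $y=g_{N,\theta}a$ and $y'=g_{N,\theta}T_Nb$. By (10), these vectors are bounded, and $|\ell|,|\ell'|\ge c\varepsilon$. Moreover,

$$
x_+=m/N+o(1),\qquad x_-=m'/N+o(1),\qquad y\wedge y'=a\wedge T_Nb .
$$

Hence $\Psi=o(1)$ uniformly, and (12) lies in $Z_\eta$ for large $N$. For small $c$, the intervals of $\theta$ belonging to different $a_0$ are disjoint. Consequently

$$
\limsup K_N/N^2\le C\limsup\mu_N(Z_\eta)\le C\mu(Z_\eta)\qquad\text{for every }\eta>0.\tag{13}
$$

**Step 4: $\mu(Z_0)=0$.** We show that, for $\theta$ outside a fixed countable set, every ergodic joining gives measure zero to the slice of $Z_0$ at $\theta$. First discard the finitely many $\theta$ with $Q(e)=0$.

For the product measure, fix $\Lambda$ and $y\in\Lambda$ with $\ell\ne0$. The equation $\Psi=0$ determines $h'$ as a function of $\ell'$, so it confines $y'$ to a planar null set. Almost every lattice has no nonzero vector in a given null set. This settles the product case.

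For a joining carried by (9), write $y=gn$ and $y'=u(\tau_0)gn'$, with nonzero $n\in\mathbb Z^2$ and $n'\in\Lambda_0$. Then

$$
\Psi=\sigma(n\wedge n'-\tau_0\ell\ell')+f(x_+)-f(x_-).\tag{14}
$$

There are countably many pairs $(n,n')$, and the first marginal is Haar measure. It is therefore enough to show, for each pair, that the set of $g$ with $\Psi=0$ and $x_\pm\in D'$ is Haar null.

*Suppose $n,n'$ are independent.* Then $(\ell,\ell')$ is an invertible linear function of the first row of $g$. The vectors $e$ and $T^{-1}e$ are $G$-orthogonal, and they are independent because $Q(e)\ne0$. Thus $x_-=Rx_+$ for a reflection $R$ preserving $Q$. By Lemma 2, (14) is a nonzero rational function of $(\ell,\ell')$, and its zero set is null.

*Suppose $n'=\lambda n$.* The number $\lambda\ne0$ belongs to a countable set independent of $\theta$ and $\tau_0$. Now $\ell'=\lambda\ell$ and $x_\pm=\ell M_\pm e$, where $M_\pm=\frac12(\lambda T^{-1}\pm1)$. From $Q(x)=\sigma\,x\wedge Tx$ and $\operatorname{tr}T=0$ we obtain

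$$
\det M_\pm=\tfrac14(1+\lambda^2\det T),\qquad Q(M_\pm x)=\det M_\pm\;Q(x).
$$

If this determinant vanishes, then $Q(x_\pm)=0$ and $x_\pm\notin D'$.

Otherwise $M_-M_+^{-1}$ preserves $Q$ and differs from $\pm1$. By Lemma 2, $f\circ M_+-f\circ M_-$ is a nonzero rational function. After discarding finitely many $\theta$ for each $\lambda$, both terms are finite at $\ell e$ for $\ell\ne0$, and their difference is not identically zero in $\ell$. By (5), that difference stays bounded as $\ell\to\infty$, so it cannot cancel $-\sigma\tau_0\lambda\ell^2$ identically. Hence (14) vanishes for only finitely many $\ell$, which again gives a null set of $g$.

Thus $\mu(Z_0)=0$. Letting $\eta\to0$ in (13) gives $K_N=o(N^2)$. Letting $\varepsilon\to0$ in (11) then proves the lemma. ∎

### D. Exact eigenstates

*Proof of Theorem 1.* We count eigenvalues in disjoint energy windows, as in Ref. [9]. Choose $D$ with a boundary of zero area. Fix a parity, and let $d_N=N_{tot}/2+O(1)$ be the dimension of that sector.

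Let $n_N$ count the pairs $\{m,-m\}$ with $m/N\in D$ that occur in no resonance (8). By Lemma 3,

$$
n_N/d_N\to\operatorname{area}D/\operatorname{area}\mathcal B.
$$

For these pairs, the windows $|E-E_N(m)|<\frac12N^{-2/3}$ are disjoint.

By Lemma 1, the vector $(\varphi_m\pm\Pi\varphi_m)/\sqrt2$ equals $C_m^\pm+o(1)$ and has norm $1+o(1)$. It solves the eigenvalue equation up to $O(N^{-1})$. Every window therefore contains an eigenvalue of the sector. It follows that at most $d_N-n_N$ windows contain more than one, counted with multiplicity.

In each of the other windows, the component of this vector orthogonal to the unique eigenstate has norm $O(N^{-1}/N^{-2/3})=o(1)$. This matches at least $2n_N-d_N$ eigenstates with distinct labels. The area of $\mathcal B\setminus D$ can be made arbitrarily small, which proves (a).

For (b), the identities $\mathcal J_n^2=\mathcal J_{-n}^2$ and $\sum_n\mathcal J_n^2=1$ give $\mathcal J_n^2\le\frac12$ for $n\ne0$. The weights of $C_m^\pm$ away from $\pm m$ are therefore at most $\frac14+o(1)$. The weights at $\pm m$ equal $\frac12\mathcal J_0(z_1)^2\mathcal J_0(z_2)^2+o(1)$.

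This function of $x$ is analytic in each of the four sectors cut out by the lines $\omega_i=0$, and it tends to zero on approaching those lines. Its level set at $0.4$ thus has zero area. Counting lattice points and using (a) gives (3). ∎

*Proof of Theorem 2.* Fix a compact subset of $\mathcal B$. Suppose that, along a subsequence, there are eigenstates with $|c_m|^2>0.4$ and $m/N$ in this subset. Centre the eigenvalue equation at $m$ and divide it by $NA_N$.

For fixed $n$, $(Q_N(m+n)-Q_N(m))/(NA_N)\to0$. Along a further subsequence, the hopping amplitudes tend to constants $t_k$, not all zero. The equation at the site $m$ shows that $(E-Q_N(m))/(NA_N)$ is bounded.

A pointwise subsequential limit of $c_{m+n}$ is then a nonzero $\ell^2(\mathbb Z^2)$ eigenvector of convolution with $(t_k)$. This is impossible, because the Fourier multiplier $\sum_kt_ke^{ik\cdot p}$ is a nonconstant trigonometric polynomial and its level sets are null.

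Weights above $0.4$ are therefore confined to $o(N^2)$ sites. By completeness of the eigenbasis, each site has such a weight in at most two eigenstates. Hence $P\to0$. ∎

### E. Dependence on the interactions

**Signs.** Formula (3) is unchanged under $\gamma_{12}\to-\gamma_{12}$, as the substitution $x_2\to-x_2$ shows. It is also unchanged under $G\to-G$. Ref. [7] found that repulsion favours cat states in small systems. In the present limit, a difference between these sign choices can arise only through the magnitudes of the coefficients, which depend on the scattering lengths via the orbitals.

**Weak tunnelling.** Let $z_*\approx0.66$ be the positive solution of $\mathcal J_0(z_*)^2=0.8$. Write $\bar\imath=3-i$ and $\xi_i=\min\{1,|\gamma_{12}|\nu_{\bar\imath}/(2|\gamma_i|\nu_i)\}$. As $\Omega_1,\Omega_2\to0$ in (3),

$$
1-P_\infty=\sum_{i=1}^2\frac{|\Omega_i|\,\nu_i}{2z_*|\gamma_{12}|\,\nu_{\bar\imath}}\left(\xi_i\sqrt{1-\xi_i^2}+\arcsin\xi_i\right)+o(|\Omega_1|+|\Omega_2|).\tag{15}
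$$

To see this, note that the complement of the region in (3) contains the strips $|z_i|\ge z_*$. For any small $\eta>0$, it is contained in the strips $|z_i|\ge z_*-\eta$ together with a set on which both $|z_i|$ are bounded below. That set and the overlap of the strips have area $O(|\Omega_1\Omega_2|)$.

The $i$th strip has width $2|\Omega_i|(\nu_i^2-x_i^2)^{1/2}/(z_*|\gamma_{12}|)$ in the variable $x_{\bar\imath}$. Its centre line lies in $\mathcal B$ for $|x_i|<\nu_i\xi_i$. Integrating the width gives (15).

**Extra symmetries.** Some exclusions in Theorem 1 are unavoidable. If $\gamma_{12}=0$ for every $N$, each species has its own parity. If the species have equal coefficients and $N_1=N_2$, there is an exchange symmetry. In an eigenbasis adapted to either symmetry, every weight occurs four times, except at $O(N)$ sites. Then $P=O(1/N)$, although (3) is close to one for weak tunnelling.

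## IV. Decoherence

We take the phase-damping model of Refs. [7,17], with Lindblad operators $\sqrt{\kappa_i}\,n_i^L$ and $\sqrt{\kappa_i}\,n_i^R$ and fixed rates $\kappa_i>0$. The dissipator alone generates the well-known channel

$$
(\mathcal D_t\rho)_{mm'}=\exp\Big[-t\sum_i\kappa_i(m_i-m_i')^2\Big]\rho_{mm'}.
$$

Let $\rho(0)$ be the projector onto any eigenstate of $H$. The evolution generated by $Q_N$ commutes with $\mathcal D_t$. By Duhamel's formula, omitting $V$ from the master equation changes $\rho(t)$ by at most $2\|V\|t$ in trace norm. Since $\rho(0)$ is stationary under $H$, evolution under $Q_N$ changes it by at most another $2\|V\|t$. Therefore

$$
\|\rho(t)-\mathcal D_t\rho(0)\|_1\le4\|V\|t=O(Nt).
$$

Now let $t=O(N^{-2})$ and apply Theorem 1. Uniformly on $D$, the packets in (2) can be truncated to bounded $n$ with arbitrarily small error. Within a branch, the damping factors then tend to one. Between the branches they equal $e^{-\Gamma_mt}+O(N^{-1})$, where

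$$
\Gamma_m=\kappa_1(\Delta N_1)^2+\kappa_2(\Delta N_2)^2,\qquad\Delta N_i=2|m_i|.
$$

Hence, for all but $o(N^2)$ eigenstates and up to $o(1)$ in trace norm,

$$
\rho(t)=\tfrac12\Big[|W_m\rangle\langle W_m|+|W_{-m}\rangle\langle W_{-m}|\pm e^{-\Gamma_mt}\big(|W_m\rangle\langle W_{-m}|+\mathrm{h.c.}\big)\Big].
$$

In particular, $\operatorname{Tr}\rho^2=\frac12(1+e^{-2\Gamma_mt})+o(1)$. The faster decay at larger imbalance, seen for two states in Ref. [7], thus holds across almost the whole spectrum.

By Theorem 1(a), the ratios $\Delta N_i/N_i$ are asymptotically independent and uniform on $[0,1]$ over the eigenstates. Integrating over them gives the mean purity

$$
\frac1{N_{tot}}\sum_{\text{eigenstates}}\operatorname{Tr}\rho(t)^2=\frac12+\frac{\pi}{8}\,\frac{\operatorname{erf}(u_1)\operatorname{erf}(u_2)}{u_1u_2}+o(1),\qquad u_i=N_i\sqrt{2\kappa_it}.\tag{16}
$$

## V. Conclusion

Under (A1)–(A3), almost every eigenstate of the two-component double well is a macroscopic superposition of two Bessel packets. The fraction that also meets the stricter criterion of Csire and Apagyi tends to the area (3). That fraction tends to zero when tunnelling dominates, including in the Gross–Pitaevskii limit. Under phase damping, the mean purity follows (16).

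These results concern the two-mode Hamiltonian (1), whose accuracy for a given trap is a separate question. The proof gives no rate of convergence in $N$, because it uses the joining theorem through a compactness argument. The case $\gamma_{12}^2=4\gamma_1\gamma_2$ remains open, as do the points excluded by (A3) that have no exact exchange symmetry.
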